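# A short proof of the equivalence theorem for the proportional interference model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Zheng and Ai (2015) characterized the optimal pseudo symmetric circular designs for the proportional interference model under the criteria of A, D, E and T. We derive their characterization from one argument, which serves all four criteria and does not distinguish singular from nonsingular designs. A tangent line in the plane makes the criterion linear, and an elementary minimax identity then gives the optimality condition. The published conditions for nonsingular designs are recovered exactly. Those for singular designs are shown to be sufficient but not necessary, and they become necessary once one free parameter is inserted. The same proof applies to total effects and to the undirectional model.

*Key words:* approximate design theory, equivalence theorem, interference model, minimax, proportional model.

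## 1. Introduction

In a field trial, the yield of a plot often responds to the treatments on the adjacent plots as well as to its own. A parsimonious way to allow for this is to take the neighbor effects of a treatment to be fixed multiples of its direct effect [Draper and Guttman (1980)]. With $n$ blocks of size $k$ and $t\ge2$ treatments, this leads to the proportional interference model

$$
y_{dij}=\mu+\beta_i+\tau_{d(i,j)}+\lambda_1\tau_{d(i,j-1)}+\lambda_2\tau_{d(i,j+1)}+\varepsilon_{ij}. \tag{1}
$$

Here $d(i,j)$ is the treatment on plot $j$ of block $i$, and $j$ is read modulo $k$, so that the design is circular. The mean $\mu$, the block effects $\beta_i$, the direct effects $\tau=(\tau_1,\ldots,\tau_t)'$ and the constants $\lambda_1,\lambda_2$ are unknown. The errors have mean zero and covariance matrix $I_n\otimes\Sigma$, where $\Sigma$ is any positive definite matrix.

Kushner (1997) showed that optimal crossover designs can be found from the minimax of finitely many quadratic functions. Kunert and Martin (2000) and Zheng (2015) carried this approach over to interference models with unrestricted neighbor effects. For circular designs under such models, see Bailey and Druilhet (2004), Zheng, Ai and Li (2017) and Kong, Zhang and Zheng (2022). Crossover designs with proportional carryover were studied by Kempton, Ferris and David (2001), Bailey and Kunert (2006) and Zheng (2013).

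For model (1), the central result is Theorem 1 of Li, Zheng and Ai (2015), hereafter LZA. It lists eight optimality conditions: one for each of four criteria, in a nonsingular case and in a singular case. Their proof, the only one we know, treats the two cases separately. It differentiates the criterion along lines of measures, using derivatives of log determinants in one case and a comparison of Schur complements in the other. It is written out for the D criterion only.

In this paper the criterion is differentiated only as a function of two real variables. The remaining problem is then the same for every criterion, and its solution needs no matrix inverse. The eight conditions come out as ways of writing a single one.

The ingredients have earlier sources, although we prove each of them in full. Proposition 1 below follows Zheng (2013) and LZA. Lemma 1 is a version of Kushner's minimax identity, proved by the gradient argument of Zheng (2015, Theorem 2) without the strict convexity used there. The general idea of handling singular designs by duality is found in Pukelsheim (1980). Our contribution is the reduction of all criteria and all ranks to this one identity, and the correction that results from it.

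One implication in LZA's theorem is false as printed: **in the singular case, their conditions are not necessary.** We prove every other assertion of the theorem, give counterexamples to this one, and replace it with a condition that is necessary and sufficient.

Section 2 contains the whole proof. Section 3 transfers it to the total effect and the undirectional model. The counterexamples are in Section 4, and Section 5 closes with some comments.

## 2. Optimal designs for the direct effect

Let $\mathcal S$ be the set of the $t^k$ treatment sequences. A *measure* is a probability vector $\xi=(p_s,s\in\mathcal S)$. Let $T_s$ be the $k\times t$ incidence matrix of $s$, and let $H=(\mathbb I_{i=j+1\ (\mathrm{mod}\ k)})$ be the cyclic shift. Put

$$
G_{s0}=T_s,\qquad G_{s1}=HT_s,\qquad G_{s2}=H'T_s,\qquad
\tilde B=\Sigma^{-1}-\frac{\Sigma^{-1}1_k1_k'\Sigma^{-1}}{1_k'\Sigma^{-1}1_k}.
$$

The matrix $\tilde B$ is nonnegative definite, and its kernel consists of the constant vectors. Define

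$$
C_{sij}=G_{si}'\tilde BG_{sj},\qquad c_{sij}=\operatorname{tr}(C_{sij}),\qquad
V_s=(c_{sij})_{0\le i,j\le2},\qquad Q_s=(c_{sij})_{1\le i,j\le2}.
$$

In these four symbols, replacing $s$ by $\xi$ means averaging with the weights $p_s$. For $u=(u_0,u_1,u_2)'$, write $X_s(u)=\sum_iu_iG_{si}$. Then $u'V_su=\operatorname{tr}\{X_s(u)'\tilde BX_s(u)\}\ge0$. Finally, let

$$
\ell=(1,\lambda_1,\lambda_2)',\qquad \mathcal N=\{(0,x,y)':x,y\in\mathbb R\},\qquad \mathcal U=\ell+\mathcal N=\{(1,x,y)':x,y\in\mathbb R\}.
$$

The information matrix $C_\xi(\tau)$ for $\tau$, per block, is the Schur complement obtained by eliminating the block effects and $\lambda_1,\lambda_2$. In least squares form, with $\|z\|^2_{\tilde B}=z'\tilde Bz$, it is given by

$$
v'C_\xi(\tau)v=\min_{w\in\mathcal N}\sum_{s}p_s\,\|X_s(\ell)v+X_s(w)\tau\|_{\tilde B}^2,\qquad v\in\mathbb R^t. \tag{2}
$$

Since $X_s(u)1_t$ is a constant vector, $C_\xi(\tau)$ and all $C_{sij}$ have zero row and column sums. Also, $C_\xi(\tau)$ does not change when $\tau$ is centered or multiplied by a nonzero scalar.

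The functions $\Phi_A$, $\Phi_D$, $\Phi_E$ and $\Phi_T$ are the harmonic mean, geometric mean, minimum and arithmetic mean of the $t-1$ eigenvalues on the space of contrasts. On nonnegative definite matrices, each is concave, positively homogeneous and nondecreasing in the Loewner order [Pukelsheim (1993), Chapter 6].

Fix one of them, say $\Phi$, and an exchangeable prior $g$ for $\tau$. The prior gives no mass to constant vectors; this is implicit in LZA, who center $\tau$ and divide by $\tau'\tau$. A measure is *optimal* if it maximizes

$$
\phi_g(\xi)=\mathbb E_g\,\Phi(C_\xi(\tau))
$$

among all measures. It is *pseudo symmetric* if every $C_{\xi ij}$ is completely symmetric. In that case $C_{\xi ij}=c_{\xi ij}B_t/(t-1)$, where $B_t=I_t-1_t1_t'/t$.

To each measure we attach the two numbers

$$
a_\xi=\min_{u\in\mathcal U}u'V_\xi u,\qquad b_\xi=\ell'V_\xi\ell ,
$$

and we write $b_s=\ell'V_s\ell$. The first number is LZA's $q_\xi^*$. Clearly $0\le a_\xi\le b_\xi$. Moreover, $b_\xi$ is linear in $\xi$, and $a_\xi$, as a minimum of linear functions, is concave in $\xi$.

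To each criterion we attach the function $F$ in the table below. It is concave and nondecreasing for $a,b\ge0$, and the pair $(\alpha_1,\alpha_2)$ is a positive multiple of its gradient.

| Criterion | $F(a,b)$ | $\alpha_1$ | $\alpha_2$ |
|---|---|---|---|
| A | $(t-1)/\{a^{-1}+(t-2)b^{-1}\}$ | $a^{-2}$ | $(t-2)b^{-2}$ |
| D | $(ab^{t-2})^{1/(t-1)}$ | $a^{-1}$ | $(t-2)b^{-1}$ |
| E | $a$ | $1$ | $0$ |
| T | $\{a+(t-2)b\}/(t-1)$ | $1$ | $t-2$ |

For A, we set $F=0$ when $a=0$ and extend $F$ to the rest of the boundary by continuity.

**Proposition 1.** *If $\eta$ is pseudo symmetric, then $(t-1)\phi_g(\eta)=F(a_\eta,b_\eta)$. For an arbitrary measure $\eta$, there is a pseudo symmetric $\bar\eta$ with $V_{\bar\eta}=V_\eta$ and $\phi_g(\bar\eta)\ge\phi_g(\eta)$.*

*Proof.* Let $\eta$ be pseudo symmetric, and take $\tau$ to be a contrast of unit length. Write a contrast $v$ as $z\tau+v_0$ with $\tau'v_0=0$. The vector inside the norm in (2) is $X_s(z\ell+w)\tau+X_s(\ell)v_0$. After averaging over $s$, the cross term is a multiple of $\tau'B_tv_0=0$. Therefore

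$$
(t-1)\,v'C_\eta(\tau)v=\min_{w\in\mathcal N}(z\ell+w)'V_\eta(z\ell+w)+b_\eta v_0'v_0=a_\eta z^2+b_\eta v_0'v_0 .
$$

So $(t-1)C_\eta(\tau)$ has eigenvalues $a_\eta,b_\eta,\ldots,b_\eta$ on the contrasts. Since $a_\eta\le b_\eta$, the first claim follows for all four criteria.

The right side of (2) is a minimum of linear functions of the measure. Hence $C_\eta(\tau)$ is concave in $\eta$ in the Loewner order, and $\phi_g$ is concave. A relabeling $\sigma$ of the treatments replaces $T_s$ by $T_sP$ for a permutation matrix $P$. This gives $V_{\sigma\eta}=V_\eta$ and $C_{\sigma\eta}(\tau)=P'C_\eta(P\tau)P$, so $\phi_g(\sigma\eta)=\phi_g(\eta)$ by exchangeability. Let $\bar\eta$ be the average of the $t!$ measures $\sigma\eta$. It is pseudo symmetric because $P'C_{\bar\eta ij}P=C_{\bar\eta ij}$ for every $P$, and it has the two stated properties. $\square$

Given $\alpha_1>0$ and $\alpha_2\ge0$, define

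$$
h_s(u)=\alpha_1u'V_su+\alpha_2b_s,\qquad h(u)=\max_{s\in\mathcal S}h_s(u).
$$

For every measure $\eta=(p_s)$ and every $u\in\mathcal U$,

$$
\alpha_1a_\eta+\alpha_2b_\eta\le\sum_sp_sh_s(u)\le h(u). \tag{3}
$$

**Lemma 1.** *We have $\max_\eta(\alpha_1a_\eta+\alpha_2b_\eta)=\min_{u\in\mathcal U}h(u)$, and both extrema are attained.*

*Proof.* Let $W=\sum_sV_s$. A vector in $\ker W$ is annihilated by every $V_s$, so $h$ is invariant under translations in $\mathcal N\cap\ker W$. On a complement of this subspace in $\mathcal N$, the form $W$ is positive definite. Thus $h(\ell+w)\ge\alpha_1(\ell+w)'W(\ell+w)/|\mathcal S|$ tends to infinity as $w$ tends to infinity in that complement. Hence $h$ has a minimizer $u^*$ in $\mathcal U$.

Call $s$ *active* if $h_s(u^*)=h(u^*)$. Let $z_s\in\mathcal N$ be the gradient at $u^*$ of $h_s$ restricted to $\mathcal U$. Let $z$ be the point nearest to the origin in the convex hull of the active $z_s$. Then $z'z_s\ge z'z$ for every active $s$. If $z\ne0$, a small step from $u^*$ in the direction $-z$ lowers all active $h_s$ and keeps the others below $h(u^*)$. This contradicts the choice of $u^*$, so $z=0$.

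Consequently $\sum_sp_sz_s=0$ for some measure $\eta=(p_s)$ on the active sequences. The convex function $\sum_sp_sh_s$ on $\mathcal U$ is then stationary at $u^*$, and so is minimal there. For this $\eta$ and $u=u^*$, both inequalities in (3) are equalities. $\square$

**Theorem 1.** *Let $\xi$ be pseudo symmetric with $\phi_g(\xi)>0$, and evaluate $(\alpha_1,\alpha_2)$ in the table at $(a_\xi,b_\xi)$. Then $\xi$ is optimal if and only if, for some $u\in\mathcal U$,*

$$
\max_{s\in\mathcal S}\frac{\alpha_1u'V_su+\alpha_2b_s}{\alpha_1a_\xi+\alpha_2b_\xi}=1. \tag{4}
$$

*Any such $u$ minimizes $u'V_\xi u$ over $\mathcal U$, and every supporting sequence of $\xi$ attains the maximum in (4).*

*Proof.* Under A and D, the assumption $\phi_g(\xi)>0$ gives $0<a_\xi\le b_\xi$. Under E and T, the function $F$ is linear. So in every case $F$ is differentiable at $(a_\xi,b_\xi)$, with $\alpha_1>0$, $\alpha_2\ge0$ and $\alpha_1a_\xi+\alpha_2b_\xi>0$. The plane set

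$$
K=\{(a,b):0\le a\le a_\eta\text{ and }b=b_\eta\text{ for some measure }\eta\}
$$

is convex, because $a_\eta$ is concave and $b_\eta$ is linear. Now

$$
\begin{aligned}
\xi\text{ is optimal}
&\iff (a_\xi,b_\xi)\text{ maximizes }F\text{ on }K\\
&\iff (a_\xi,b_\xi)\text{ maximizes }\alpha_1a+\alpha_2b\text{ on }K\\
&\iff \alpha_1a_\xi+\alpha_2b_\xi=\min_{u\in\mathcal U}h(u).
\end{aligned}
$$

The first step is Proposition 1, together with the monotonicity of $F$. The second is the first-order condition for the maximum of a concave function on a convex set. The third is Lemma 1. By (3), the last statement holds exactly when (4) holds for some $u$.

For such a $u$, both inequalities in (3) are equalities at $\eta=\xi$. The first equality says that $u'V_\xi u=a_\xi$. The second says that $h_s(u)=h(u)$ whenever $p_s>0$. $\square$

It remains to write (4) in the notation of LZA. Whenever the expressions are defined, put

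$$
q_s(x)=c_{s00}+2c_{s01}x+c_{s11}x^2,\qquad q_\xi(x)=\sum_sp_sq_s(x),\qquad x_\xi=-c_{\xi01}/c_{\xi11},
$$

$$
r_s=\operatorname{tr}(V_sV_\xi^{-1})-\operatorname{tr}(Q_sQ_\xi^{-1}),\qquad
u(y)=\bigl(1,\;x_\xi-y\,c_{\xi12}/c_{\xi11},\;y\bigr)'.
$$

For numbers $m_s$, the ratio $(\alpha_1m_s+\alpha_2b_s)/(\alpha_1a_\xi+\alpha_2b_\xi)$ takes the following four forms:

$$
\begin{aligned}
\text{A:}&\quad\frac{a_\xi^{-2}m_s+(t-2)b_\xi^{-2}b_s}{a_\xi^{-1}+(t-2)b_\xi^{-1}},
&\qquad\text{D:}&\quad\frac1{t-1}\frac{m_s}{a_\xi}+\frac{t-2}{t-1}\frac{b_s}{b_\xi},\\[4pt]
\text{E:}&\quad\frac{m_s}{a_\xi},
&\qquad\text{T:}&\quad\frac{m_s+(t-2)b_s}{a_\xi+(t-2)b_\xi}.
\end{aligned}\tag{5}
$$

**Theorem 2** (LZA's Theorem 1, with the singular case corrected). *Let $\xi$ be pseudo symmetric with $\phi_g(\xi)>0$, and take the ratio in (5) that belongs to the chosen criterion.*

(i) *If $\det(V_\xi)>0$, then $a_\xi=\det(V_\xi)/\det(Q_\xi)$. The measure $\xi$ is optimal if and only if the ratio with $m_s=a_\xi r_s$ has maximum $1$ over $\mathcal S$.*

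(ii) *If $\det(Q_\xi)=0$, then $a_\xi=q_\xi(x_\xi)$. The measure $\xi$ is optimal if and only if, for some real $y$, the ratio with $m_s=u(y)'V_su(y)$ has maximum $1$ over $\mathcal S$. In particular, $\xi$ is optimal if this holds for $y=0$, that is, for $m_s=q_s(x_\xi)$.*

*Whenever one of these conditions holds, all supporting sequences of $\xi$ attain the maximum.*

*Proof.* By Theorem 1, we only have to find the minimizers of $u'V_\xi u$ on $\mathcal U$. They are the solutions $u=(1,x,y)'$ of the normal equations

$$
Q_\xi(x,y)'=-(c_{\xi01},c_{\xi02})'.
$$

In case (i) the solution is unique, and the formulas for the determinant and inverse of a partitioned matrix read

$$
\det(V_\xi)=a_\xi\det(Q_\xi),\qquad
V_\xi^{-1}=\begin{pmatrix}0&0\\0&Q_\xi^{-1}\end{pmatrix}+\frac{uu'}{a_\xi}.
$$

Multiplying the second identity by $V_s$ and taking traces gives $u'V_su=a_\xi r_s$.

In case (ii), some supporting sequence $s$ is nonconstant, since otherwise $V_\xi=0$ and $\phi_g(\xi)=0$. For this sequence $\tilde BHT_s\neq0$, so $c_{\xi11}>0$ and $Q_\xi$ has rank one. The normal equations, which are consistent, reduce to the first of them. Its solutions are the vectors $u(y)$. Finally, $u(0)'V_su(0)=q_s(x_\xi)$. $\square$

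**Remark 1.** The assumption $\phi_g(\xi)>0$ costs nothing. It is automatic in case (i), and in case (ii) it is exactly the condition for the ratio in (5) to be defined. Theorem 1 also covers the case $\det(V_\xi)=0<\det(Q_\xi)$ under the T criterion, which LZA leave out.

**Remark 2.** LZA assert (ii) with $y$ fixed at $0$. Their proof differentiates the criterion with $q_\eta(x_\eta)$ in place of $a_\eta$. The two agree at the singular measure $\xi$, but at nearby measures the former is only an upper bound for the latter. A direction that increases this bound need not improve the design, so the argument establishes sufficiency only.

**Remark 3.** The correction matters only for even $k$. Suppose that $Q_\xi$ has a null vector $(x,y)'\neq0$, and let $z\ne0$ be a centered column of $T_s$ for a nonconstant supporting sequence $s$. The vector $(xH+yH')z$ is constant and sums to zero, so it vanishes. Comparing lengths gives $|x|=|y|$, and hence $H^2z=\pm z$. If $k$ is odd, then $H^{2k}=I_k$ forces the plus sign, so $Hz=H^{k+1}z=z$. This makes $z$ constant, which is impossible.

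## 3. Optimal designs for the total effect and the undirectional model

The proofs of Proposition 1, Lemma 1 and Theorem 1 use only the representation (2) and the fact that $\mathcal N$ is a linear subspace of $\mathbb R^3$. The other estimation problems considered by LZA amount to other choices of $\mathcal N$.

Suppose that $\kappa=1+\lambda_1+\lambda_2\ne0$, and let $\theta=\kappa\tau$ be the total effect. The treatment part of the mean of a block is $X_s(\ell/\kappa)\theta$. The derivatives of $\ell/\kappa$ with respect to $\lambda_1$ and $\lambda_2$ span the plane $\{w:1_3'w=0\}$. The information matrix for $\theta$ is therefore $\kappa^{-2}$ times the matrix in (2), with $\theta$ in place of $\tau$ and this plane as $\mathcal N$. The factor $\kappa^{-2}$ does not affect optimality.

In the undirectional model, $\lambda_1=\lambda_2=\lambda$ is a single unknown parameter. Differentiating $\ell$ and $\ell/\kappa$ with respect to $\lambda$ shows that $\mathcal N$ is spanned by $(0,1,1)'$ for $\tau$, and by $(2,-1,-1)'$ for $\theta$.

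**Theorem 3.** *In each of these three problems, Theorem 1 holds with the corresponding $\mathcal N$ and with $\mathcal U=\ell+\mathcal N$. Let the columns of $L$ be a basis of $\mathcal N$. Then Theorem 2(i) holds after $V_s$ and $Q_s$ are replaced by $(\ell\,|\,L)'V_s(\ell\,|\,L)$ and $L'V_sL$ in the determinants and in $r_s$, and likewise for $V_\xi$ and $Q_\xi$.*

*Proof.* The first claim was explained above. For the second, write $u=\ell+Lx$ and apply the partitioned matrix formulas to $(\ell\,|\,L)'V_\xi(\ell\,|\,L)$. $\square$

This gives the conditions for nonsingular measures in Theorems 2–4 of LZA. For singular measures, condition (4) applies unchanged.

## 4. Examples

Take $k=4$ and $\Sigma=I_4+\rho(H+H')$ with $|\rho|<1/2$. Let $f=(1,-1,1,-1)'$, and let $\Pi$ be the plane orthogonal to $1_4$ and $f$. On $\Pi$, the matrix $\tilde B$ is the identity and $H=-H'$ is a rotation through a right angle. Also $Hf=H'f=-f$ and $\tilde Bf=f/(1-2\rho)$. For $s=(t_1,t_2,t_3,t_4)$ and $u=(1,x,y)'$, it follows that

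$$
u'V_su=\pi_s\{1+(x-y)^2\}+\frac{\nu_s}{1-2\rho}(1-x-y)^2, \tag{6}
$$

where $\pi_s=\mathbb I_{t_1\ne t_3}+\mathbb I_{t_2\ne t_4}\le2$ and $\nu_s=f'T_sT_s'f/4$. The pair $(\pi_s,\nu_s)$ equals $(2,0)$ for $1122$, $(2,1/2)$ for $1123$, and $(0,2)$ for $1212$.

Let $\xi$ be uniform on the relabelings of $1122$. It is pseudo symmetric, and $u'V_\xi u=2+2(x-y)^2$. Thus

$$
\det(Q_\xi)=0,\qquad a_\xi=2,\qquad x_\xi=0,\qquad u(y)=(1,y,y)'.
$$

At $y=1/2$, equation (6) gives $m_s=\pi_s\le2$ for every $s$.

*Case of $t\ge3$.* Let $\rho=0$ and $\lambda_1=\lambda_2=1/2$. Then $b_s=\pi_s$ and $b_\xi=2$. With $y=1/2$, all four ratios in (5) equal $\pi_s/2$, so $\xi$ is optimal under all four criteria.

With $y=0$, the sequence $1123$ has $m_s=5/2$ and $b_s=2$. Its ratio is $5/4$ under E, and $1+1/\{4(t-1)\}$ under A, D and T. Each of the four published singular conditions therefore fails at an optimal measure, even though the errors are uncorrelated.

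*Case of $t=2$.* Here $\alpha_2=0$, and the choice $y=1/2$ shows that $\xi$ is optimal for all $\rho$, $\lambda_1$ and $\lambda_2$. With $y=0$, the sequence $1212$ has ratio $1/(1-2\rho)$, which exceeds $1$ when $\rho>0$. Section 5 of LZA correctly reports this measure as optimal for $\rho=0.3$, although their printed condition then has maximum $5/2$ instead of $1$.

## 5. Discussions

The criterion enters the proof only through the slope of one tangent line. For instance, the power mean of the eigenvalues with any finite exponent $\gamma\le1$ is covered when $a_\xi>0$, by taking $\alpha_1=a_\xi^{\gamma-1}$ and $\alpha_2=(t-2)b_\xi^{\gamma-1}$.

The rank of $Q_\xi$ enters only when the minimizers of $u'V_\xi u$ are listed. They form a point in the nonsingular case and a line in the singular case. For total effects in the nonproportional model, Kong, Zhang and Zheng (2022) dispose of singular measures by showing that they cannot be optimal. Section 4 shows that this route is not available for the direct effect under model (1), and that the point on the line cannot be fixed at $y=0$. Searching the line is easy: for each sequence, the requirement that its ratio be at most $1$ confines $y$ to an interval, possibly empty or unbounded. The measure is optimal exactly when these intervals have a common point.
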